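\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\osc}{\operatorname{osc}}

\title{Recurrence and transience of stable-like Markov chains\\ with a critical or oscillating index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study Markov chains on the real line whose jump density at $x$ decays like $c(x)|y|^{-\alpha(x)-1}$. When the index and the normalized drift have bounded variation and the tails converge at a Dini rate, we give a necessary and sufficient condition for recurrence. For symmetric jumps it reads
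\[
\int_1^\infty\exp\Bigl(\int_1^r\frac{\alpha(s)+\alpha(-s)-4}{2s}\,ds\Bigr)dr=\infty .
\]
For a slowly oscillating index this test can fail, and we replace it by a criterion in terms of a shortest-path problem. For an arbitrary Borel index we show that, in the transience criterion, $\limsup\alpha(x)$ can be replaced by a local soft minimum of $\alpha$. As a consequence, a symmetric chain in a stationary ergodic environment is recurrent if and only if the essential infimum of its index is at least one.
\end{abstract}

\section{Introduction}

A random walk on $\R$ with symmetric $\alpha$-stable steps is recurrent exactly when $\alpha\ge1$. Sandri\'c \cite{S13} studied what becomes of this fact when the index depends on the position. His \emph{stable-like chain} $\{X_n\}_{n\ge0}$ has the transition kernel
\[
p(x,dy)=f_x(y-x)\,dy,\qquad f_x(y)\sim c(x)|y|^{-\alpha(x)-1}\quad(|y|\to\infty).
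\]
Under uniformity and drift conditions, he proved recurrence if $\liminf_{|x|\to\infty}\alpha(x)>1$ and transience if $\limsup_{|x|\to\infty}\alpha(x)<1$.

The sharp drift constant $R_1(\alpha)=-(\pi/\alpha)\cot(\pi\alpha/2)$ was found in \cite{S16}. In terms of the normalized drift $b$ defined below, the chain is recurrent if $\limsup b<R_1(\liminf\alpha)$ and transient if $\liminf b>R_1(\limsup\alpha)$. Georgiou, Menshikov, Petritis and Wade \cite{GMPW} treat a constant index in $(1,2)$ under more general tail assumptions, again with strict inequalities. Necessary and sufficient conditions are known for two special shapes of $\alpha$, with symmetric jumps. If the index is constant on each half-line, recurrence means that the two values add up to at least $2$; see \cite{Kem,RF,Bot,S14,MPW}. If the chain is periodic and $\alpha$ attains its minimum on a set of positive measure, recurrence means that this minimum is at least $1$; see \cite{Fra,S14}. These results do not decide the case in which a non-constant index or drift tends to its critical value, nor that of a non-periodic index which keeps crossing $1$. Those cases are the subject of this paper.

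Let $\lambda$ denote Lebesgue measure. We always assume the following.
\begin{itemize}
\item[(C1)] The map $(x,y)\mapsto f_x(y)$ is Borel, and each $f_x$ is a probability density.
\item[(C2)] For each $x$, $f_x(y)\sim c(x)|y|^{-\alpha(x)-1}$ as $|y|\to\infty$, with $c(x)>0$.
\item[(C3)] For some $k\ge1$,
\[
\varepsilon(r):=\sup_{|x|>k}\ \sup_{|y|\ge r}\Bigl|f_x(y)\frac{|y|^{\alpha(x)+1}}{c(x)}-1\Bigr|\longrightarrow0\qquad(r\to\infty).
\]
\item[(C4)] $\inf_{k<|x|\le r}c(x)>0$ for every $r>k$.
\item[(C5)] For some $k'$, every compact $E\subseteq[-k',k']^c$ with $\lambda(E)>0$ has $\inf_{|x|\le k}p(x,E)>0$.
\item[(C6)] For some $\delta>0$ we have $\delta\le\alpha\le2-\delta$, and $c(x)\ge|x|^{\alpha(x)-2+\delta}$ for large $|x|$.
\end{itemize}
Conditions (C1)--(C5) are those of \cite{S13}, with (C1) and (C4) in a slightly stronger form. Condition (C6) keeps the chain away from the diffusive regime and from index zero. Some results also need the Dini condition
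\begin{itemize}
\item[(D)] $\int^\infty\varepsilon(r)\,dr/r<\infty$.
\end{itemize}
For instance, $f_x(y)=\frac12\alpha(x)(1+|y|)^{-\alpha(x)-1}$ satisfies all these conditions for every Borel $\alpha:\R\to[\delta,2-\delta]$.

The chain is \emph{recurrent} if $\sum_np^n(x,E)=\infty$ for all $x$ and all Borel $E$ with $\lambda(E)>0$. It is \emph{transient} if $\R$ is covered by countably many sets $E$ with $\sup_x\sum_np^n(x,E)<\infty$. Exactly one of these holds.

The normalized outward drift is
\[
b(x):=\sgn(x)\frac{|x|^{\alpha(x)-1}}{c(x)}\int_{|y|\le|x|/2}yf_x(y)\,dy\qquad(|x|>k),
\]
and $b(x):=0$ for $|x|\le k$. For $t\ge0$ write $\alpha_\pm(t):=\alpha(\pm e^t)$ and $b_\pm(t):=b(\pm e^t)$. For $0<\alpha<2$, $-1<\nu<\alpha$ and $\ell\in\R$, put
\begin{equation}\label{R}
R(\alpha,\nu,\ell):=B(1+\nu,\alpha-\nu)\Bigl(\frac{\cos\pi\nu-e^{\nu\ell}}{\nu}-\frac{\sin\pi\nu}{\nu}\cot\frac{\pi\alpha}2\Bigr),
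\end{equation}
where $B$ is the Beta function. By continuity, $R(\alpha,0,\ell)=R_1(\alpha)-\ell/\alpha$. Lemma \ref{lemR} shows that the system
\begin{equation}\label{sys}
R(\alpha_+,\nu,\ell)=b_+,\qquad R(\alpha_-,\nu,-\ell)=b_-
\end{equation}
has exactly one solution $(\nu,\ell)=(\nu(t),\ell(t))$ for each $t$. We call $\nu(t)$ the \emph{local exponent}. If $b=0$, then $\nu=(\alpha_++\alpha_-)/2-1$.

For a bounded Borel function $u$ on $[0,\infty)$, let $\osc_nu:=\sup_{[n,n+2]}u-\inf_{[n,n+2]}u$. We say that $u$ is \emph{slowly oscillating} if $\osc_nu\to0$, and that it has \emph{summable oscillation} if $\sum_n\osc_nu<\infty$. Every function of bounded variation has summable oscillation.

\begin{theorem}\label{T1}
Assume \emph{(D)}, and let $\alpha_\pm$ and $b_\pm$ have summable oscillation. Then the chain is recurrent if and only if
\begin{equation}\label{test}
\int_0^\infty\exp\Bigl(\int_0^t\nu(s)\,ds\Bigr)dt=\infty .
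\end{equation}
For symmetric jumps, \eqref{test} is the condition displayed in the abstract.
\end{theorem}

For example, a symmetric chain satisfying (D) with $\alpha(x)=1-a/\log|x|$ for large $|x|$ is recurrent if and only if $a\le1$. A chain satisfying (D) with constant index and exactly critical drift $b=R_1(\alpha)$ is recurrent. Condition (D) cannot be omitted; see Section \ref{rem}.

If the index does not converge, a jump from a region of small index may clear a distant region of large index. To account for this, let $a_n:=\alpha_+(n)\wedge\alpha_-(n)$, $D_0:=0$ and
\begin{equation}\label{Dn}
D_{n+1}:=\min\Bigl\{D_n+\nu(n),\ \min_{0\le m\le n}\bigl(D_m+(n+1-m)a_m\bigr)\Bigr\},\qquad
\Lambda:=\limsup_{n\to\infty}\frac{D_n}n .
\end{equation}

\begin{theorem}\label{T2}
Let $\alpha_\pm$ and $b_\pm$ be slowly oscillating. The chain is recurrent if $\Lambda>0$ and transient if $\Lambda<0$.
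\end{theorem}

If $b=0$ and $\sup\alpha-\inf\alpha\le1$, then $D_n=\sum_{j<n}\nu(j)$, and so
\[
\Lambda+1=\limsup_{r\to\infty}\frac1{\log r}\int_1^r\frac{\alpha(s)+\alpha(-s)}{2s}\,ds .
\]
For a wider range of $\alpha$ this average can give the wrong answer. Let $b=0$, and let $\alpha_+=\alpha_-$ alternate between $0.1$ on a stretch of length $j$ and $1.9$ on a stretch of length $2j$, for $j=1,2,\dots$, with linear transitions of length $\sqrt j$. The mean of $\nu$ is $0.3$, so \eqref{test} holds. But $\Lambda\le(-0.9+0.2)/3<0$, so the chain is transient.

The next theorem needs no regularity of $\alpha$. For $0<w<1$ set
\[
\alpha(x;w):=\frac1{\log w}\log\int_0^1w^{\alpha(x+wxv)}\,dv,\qquad
\alpha^*_\pm:=\liminf_{w\downarrow0}\ \limsup_{x\to\pm\infty}\alpha(x;w).
\]
The number $\alpha(x;w)$ lies between the essential infimum and the mean of $\alpha$ on the window from $x$ to $(1+w)x$. Hence $\alpha^*_\pm\le\limsup_{x\to\pm\infty}\alpha(x)$. Moreover, $\alpha_\pm^*\le a$ as soon as $\{\alpha\le a\}$ fills a fixed proportion of all distant windows, for each small $w$. That proportion may be arbitrarily small.

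\begin{theorem}\label{T3}
\emph{(i)} Let $g(x):=\alpha(x)b(x)+\pi\cot(\pi\alpha(x)/2)$. The chain is
\[
\text{recurrent if }\ \limsup_{x\to\infty}g+\limsup_{x\to-\infty}g<0,\qquad
\text{transient if }\ \liminf_{x\to\infty}g+\liminf_{x\to-\infty}g>0,
\]
sums of the form $\infty-\infty$ being excluded.

\emph{(ii)} Assume \emph{(D)}, that $f_x$ is symmetric for $|x|>k$, and that $\inf_{|x|>k}c(x)>0$. The chain is recurrent if $\inf_{x>r}\alpha(x)+\inf_{x<-r}\alpha(x)\ge2$ for some $r$. It is transient if
\[
\alpha^*_++\alpha^*_-<2 .
\]
\end{theorem}

Under (C1)--(C6), part (i) contains the criteria of \cite{S16} quoted above. The main point of the theorem is the last assertion of (ii), which has the following consequence.

\begin{corollary}\label{C}
Let $\{f_x\}_{x\in\R}$ be a jointly measurable, stationary and ergodic random family which almost surely satisfies the assumptions of Theorem \ref{T3}(ii). Let $\alpha_0$ be the essential infimum of the random variable $\alpha(0)$. Then the chain is almost surely recurrent if $\alpha_0\ge1$, and almost surely transient if $\alpha_0<1$.
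\end{corollary}

At the price of (D), this removes both periodicity and the attainment of the minimum from the criterion of \cite{S14}.

As in \cite{S13}, the proofs use the Foster--Lyapunov criteria. Our basic test function is an analogue of the scale function of a diffusion. Weighting the two half-lines differently, and the cotangent form of Theorem \ref{T3}(i), follow \cite{MPW}. Absorbing errors by an integrable change of the exponent is a device from the finite-variance Lamperti problem; see \cite{DKW}. For Theorem \ref{T2} we add up truncated test functions along an optimal path for \eqref{Dn}. For Theorem \ref{T3}(ii) we add truncated Riesz potentials of the sublevel sets of $\alpha$.

Section \ref{pre} contains the common estimates, and Sections \ref{s1}--\ref{s3} contain the proofs of the three theorems. Section \ref{rem} discusses the assumptions and gives an exact criterion for a family of chains whose index takes two values on an arbitrary partition of the line.

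Throughout, $t:=\log|x|$ and $\sigma:=\sgn(x)$. The letters $C$ and $\kappa$ denote positive constants that may change from line to line. We write
\[
PF(x):=\int F(y)\,p(x,dy),\qquad\Delta F:=PF-F,\qquad \cA F(x):=\frac{|x|^{\alpha(x)}}{c(x)}\Delta F(x).
\]

\section{Structural properties and test functions}\label{pre}

By \cite[Propositions 2.1 and 2.6, Remark 1.1]{S13}, the chain is $\lambda$-irreducible, bounded sets are petite, and $\sup_{|x|>k}c(x)<\infty$. Therefore \cite[Theorem 8.0.2]{MT} gives two criteria, for Borel $V\ge0$.
\begin{itemize}
\item[(R)] If $V(x)\to\infty$ as $|x|\to\infty$ and $\Delta V(x)\le0$ for large $|x|$, the chain is recurrent.
\item[(T)] If $V$ is bounded, $\Delta V(x)\ge0$ for $|x|>r$, and $V>\sup_{[-r,r]}V$ on a set of positive measure, the chain is transient.
\end{itemize}
Let
\[
\cL_\alpha F(x):=\mathrm{p.v.}\!\int\bigl(F(x+y)-F(x)\bigr)|y|^{-1-\alpha}dy,\qquad
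\zeta(r):=1\wedge\bigl(\varepsilon(\sqrt r)+r^{-\delta/2}\bigr).
\]
The function $\zeta$ decreases to $0$, and (D) implies $\int^\infty\zeta(r)\,dr/r<\infty$.

\begin{lemma}\label{lemA}
Let $|x|>k$, $\alpha=\alpha(x)$ and $r\ge r_0$, where $r_0$ depends only on the chain. Let $F$ be $C^2$ on $[x-r,x+r]$, and put
\[
N:=r^2\sup_{|y|\le r}|F''(x+y)|+r^\alpha\int_{|y|>r}|F(x+y)-F(x)|\,|y|^{-1-\alpha}dy .
\]
If $r=|x|/2$, or if $\inf_{|z|>k}c(z)>0$, then
\[
\Bigl|\Delta F(x)-c(x)\cL_\alpha F(x)-F'(x)\int_{-r}^ryf_x(y)\,dy\Bigr|\le CN\,c(x)r^{-\alpha}\zeta(r).
\]
\end{lemma}

\begin{proof}
The left side is at most
\[
\int\bigl|F(x+y)-F(x)-F'(x)y1_{\{|y|\le r\}}\bigr|\,\bigl|f_x(y)-c(x)|y|^{-1-\alpha}\bigr|\,dy .
\]
Fix $y_0\ge1$ with $\varepsilon(y_0)\le1$, and let $r\ge y_0^2$. By Taylor's formula, the ranges $|y|\le y_0$, $y_0<|y|\le\sqrt r$ and $|y|>\sqrt r$ contribute at most
\[
CNr^{-2},\qquad CNc(x)r^{-\alpha-(2-\alpha)/2},\qquad CNc(x)r^{-\alpha}\varepsilon(\sqrt r),
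\]
respectively. In both cases of the lemma, (C6) gives $r^{-2}\le Cc(x)r^{-\alpha-\delta}$.
\end{proof}

\begin{lemma}\label{lemR}
Let $h_{\nu,\ell}(z):=\int_0^{\log|z|+\ell1_{\{z<0\}}}e^{\nu v}dv$.

\emph{(i)} We have $\cL_\alpha h_{\nu,\ell}(1)=-R(\alpha,\nu,\ell)$, $\partial_\nu R<0$ and $\partial_\ell R<0$.

\emph{(ii)} For $\alpha_\pm\in(0,2)$ and $b_\pm\in\R$, system \eqref{sys} has a unique solution with $-1<\nu<\alpha_+\wedge\alpha_-$. It depends smoothly on $(\alpha_\pm,b_\pm)$. If $b_\pm=0$, then $\nu=(\alpha_++\alpha_-)/2-1$.
\end{lemma}

\begin{proof}
(i) This is a classical computation. For $\nu\neq0$ we have $\nu h_{\nu,\ell}=z_+^\nu+e^{\nu\ell}z_-^\nu-1$, where $z_\pm^\nu:=|z|^\nu1_{\{\pm z>0\}}$. Clearly $\cL_\alpha z_-^\nu(1)=B(1+\nu,\alpha-\nu)$. For $0<\nu<\alpha<1$, integration by parts and the reflection formula give
\[
\cL_\alpha z_+^\nu(1)=\Gamma(-\alpha)\Bigl(\frac{\Gamma(\alpha-\nu)}{\Gamma(-\nu)}+\frac{\Gamma(1+\nu)}{\Gamma(1+\nu-\alpha)}\Bigr)
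=-B(1+\nu,\alpha-\nu)\frac{\sin\pi(\alpha/2-\nu)}{\sin(\pi\alpha/2)} .
\]
This yields \eqref{R}, and analyticity extends the identity to the whole range. The derivatives $\partial_\nu h_{\nu,\ell}$ and $\partial_\ell h_{\nu,\ell}$ are nonnegative, vanish at $z=1$ and are not identically zero. This gives the signs.

(ii) Two solutions with $\nu_1<\nu_2$ would, by (i), satisfy both $\ell_1>\ell_2$ and $-\ell_1>-\ell_2$. Hence the solution is unique. For $\nu\ne0$ the system reads $e^{\pm\nu\ell}=m_\pm(\nu)$, where
\[
m_\pm(\nu):=\frac{\sin\pi(\alpha_\pm/2-\nu)}{\sin(\pi\alpha_\pm/2)}-\frac{\nu b_\pm}{B(1+\nu,\alpha_\pm-\nu)} .
\]
For $\nu=0$ it reads $\pm\ell=m_\pm'(0)$. We have $m_\pm(0)=1$, and $m_\pm(\nu)\to-1$ as $\nu\downarrow-1$ or $\nu\uparrow\alpha_\pm$. Consider the largest interval around $0$ on which both $m_\pm$ are positive. There the continuous function $\nu^{-1}\log(m_+m_-)$ runs from $+\infty$ to $-\infty$, and a zero of it gives a solution.

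The Jacobian matrix of \eqref{sys} has rows with signs $(-,-)$ and $(-,+)$. It is thus invertible, and smoothness follows. If $b_\pm=0$ and $\nu=(\alpha_++\alpha_-)/2-1$, then $m_+=\sin(\pi\alpha_-/2)/\sin(\pi\alpha_+/2)=1/m_-$. This proves the last claim when $\nu\neq0$, and continuity covers $\nu=0$.
\end{proof}

Given $W,\ell\in C^2(\R)$ with $\int_{-\infty}^0e^W<\infty$, define
\begin{equation}\label{V}
\phi(y):=\log|y|+\ell(\log|y|)1_{\{y<0\}},\qquad V(y):=\int_{-\infty}^{\phi(y)}e^{W(u)}du,\qquad G(y):=e^{W(\phi(y))},
\end{equation}
with $V(0):=0$. When $W'$ is prescribed only for large arguments, we extend it smoothly so that $W'=1$ near $-\infty$ and \eqref{H1} below holds.

\begin{lemma}\label{lemV}
Fix $0<\eta<\delta$ and $L\ge1$. Let $|x|$ be large, let $0<\omega\le1/2$, and suppose that for all $u\in\R$,
\begin{gather}
|\ell(u)|\le L,\qquad-1+\eta\le W'(u)\le2,\label{H1}\\
|W''(u)|+|\ell'(u)|+|\ell''(u)|\le\omega e^{\eta|u-t|/2}.\label{H2}
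\end{gather}
Suppose also that $W'(t)\le\alpha(x)-\eta$, and put
\[
\Theta(x):=\bigl(1+\ell'(t)1_{\{x<0\}}\bigr)\bigl(b(x)-R(\alpha(x),W'(t),\sigma\ell(t))\bigr).
\]
\emph{(i)} If $W(t+v)-W(t)\le(\alpha(x)-\eta)v$ for all $v\ge0$, then
\[
|\cA V(x)/G(x)-\Theta(x)|\le C\bigl(\omega+\zeta(|x|/2)\bigr).
\]
\emph{(ii)} For $M\ge1$, let $V_M(y):=V(y)$ if $|y|\le e^M|x|$, and $V_M(y):=V(x)$ otherwise. Then
\[
|\cA V_M(x)/G(x)-\Theta(x)|\le C_M\bigl(\omega+\zeta(|x|/2)\bigr)+Ce^{-\eta M/2}.
\]
The constants depend only on $\eta$, $L$, the chain and, where indicated, $M$.
\end{lemma}

\begin{proof}
Write $\alpha=\alpha(x)$, $\nu=W'(t)$, $h=h_{\nu,\sigma\ell(t)}$, $s=\log|z|$ and $d(z)=\phi(xz)-\phi(x)$. Then
\begin{equation}\label{F}
F(z):=\frac{V(xz)-V(x)}{G(x)}=\int_0^{d(z)}e^{W(\phi(x)+v)-W(\phi(x))}dv .
\end{equation}
We have $|d(z)-s|\le2L$, and by \eqref{H2},
\[
\bigl|d(z)-s-\sigma\ell(t)1_{\{z<0\}}\bigr|\le\omega|s|e^{\eta|s|/2}.
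\]
Let $E(v):=(\alpha-\eta)v$ for $v\ge0$ and $E(v):=(1-\eta)|v|$ for $v<0$. In case (i), the exponent in \eqref{F} and $\nu v$ are both at most $E(v)+C$. By \eqref{H2}, they differ by at most $C\omega(1+|v|)^2e^{\eta|v|/2}$. Hence
\[
|F(z)|+|h(z)|\le C(1+|s|)e^{E(s)},\qquad |F(z)-h(z)|\le C\omega(1+|s|)^3e^{E(s)+\eta|s|/2}.
\]
Both bounds are integrable against $|z-1|^{-1-\alpha}dz$ on $\{|z-1|>1/2\}$, uniformly in $\alpha$.

Differentiating \eqref{F} twice shows that $\|F-h\|_{C^2[1/2,3/2]}\le C\omega$ and $F'(1)=1+\ell'(t)1_{\{x<0\}}$. Thus $\cL_\alpha F(1)=-R(\alpha,\nu,\sigma\ell(t))+O(\omega)$. Lemma \ref{lemA} with $r=|x|/2$ gives
\[
\cA V(x)/G(x)=\cL_\alpha F(1)+F'(1)b(x)+O(\zeta(|x|/2)).
\]
Since $R(\alpha,\nu,\sigma\ell(t))$ is bounded, (i) follows.

In case (ii) the same estimates hold for $|z|\le e^M$, with constants depending on $M$. So we can repeat the argument with $F1_{\{|z|\le e^M\}}$ and $h1_{\{|z|\le e^M\}}$. This truncation changes $\cL_\alpha h(1)$ by at most $Ce^{-\eta M/2}$.
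\end{proof}

Below, $\tilde u$ denotes the convolution of $u$ with a fixed smooth probability density supported in $[-1,1]$. Here $u$ is extended by $u(0)$ to the negative half-line.

\section{Proof of Theorem \ref{T1}}\label{s1}

We prove a comparison result in which $\alpha$ and $b$ need no regularity.

\begin{proposition}\label{P}
Assume \emph{(D)}. Let $\nu$ and $\ell$ be any two functions with summable oscillation such that $-1<\lim_{t\to\infty}\nu(t)<\liminf_{|x|\to\infty}\alpha(x)$.

\emph{(i)} If $b(x)\le R(\alpha(x),\nu(t),\sigma\ell(t))$ for large $|x|$ and \eqref{test} holds, the chain is recurrent.

\emph{(ii)} If $b(x)\ge R(\alpha(x),\nu(t),\sigma\ell(t))$ for large $|x|$ and \eqref{test} fails, the chain is transient.
\end{proposition}

\begin{proof}
\emph{Step 1. A test function with integrable error.} Choose $\eta\in(0,\delta)$ with $-1+\eta<\lim\nu<\liminf\alpha-\eta$, and put
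\[
\omega(u):=\sum_{n\ge0}\bigl(\osc_n\nu+\osc_n\ell+\zeta(e^n/2)\bigr)e^{-\eta|u-n|/2}.
\]
This function is positive and integrable, tends to $0$, and satisfies $\omega(u)\le\omega(t)e^{\eta|u-t|/2}$.

Define $V$ by \eqref{V}, using $\tilde\ell$, and with $W'=\tilde\nu$ for large arguments. Then $W(t)=\int_0^t\nu+O(1)$, and \eqref{H2} holds with $C\omega(t)$ in place of $\omega$. Moreover,
\[
|\tilde\nu(t)-\nu(t)|+|\tilde\ell(t)-\ell(t)|+\zeta(|x|/2)\le C\omega(t).
\]
By Lemma \ref{lemV}(i) and the smoothness of $R$, for large $|x|$,
\begin{equation}\label{err}
\cA V(x)/G(x)\le C\omega(t)\ \text{ in case (i)},\qquad \cA V(x)/G(x)\ge-C\omega(t)\ \text{ in case (ii)}.
\end{equation}

\emph{Step 2. Removing the error.} Let $\Omega(u):=\int_{-\infty}^u\omega$, which is bounded and increasing. For $K>0$, let $V_\pm$, $G_\pm$ and $F_\pm$ be given by \eqref{V} and \eqref{F} with $W\pm K\Omega$ in place of $W$. Formula \eqref{F} shows that $\pm(F_\pm(z)-F(z))\ge0$ for every $z$, whatever the sign of $d(z)$.

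If $z\in[e^{2L+2},e^{2L+3}]$, then $d(z)\ge2$. Since $\Omega(\phi(x)+1)-\Omega(\phi(x))\ge\kappa\omega(t)$, the range $1\le v\le2$ in \eqref{F} gives
\[
\pm(F_\pm(z)-F(z))\ge\kappa\bigl(1\wedge K\omega(t)\bigr),
\]
with $\kappa$ independent of $K$. By (C3), the ratio $X_1/x$ lies in this interval with probability at least $\kappa c(x)|x|^{-\alpha(x)}$. Therefore
\[
\pm\Bigl(\frac{\cA V_\pm(x)}{G_\pm(x)}-\frac{\cA V(x)}{G(x)}\Bigr)\ge\kappa\bigl(1\wedge K\omega(t)\bigr).
\]
Take $K$ large and use \eqref{err}. For large $|x|$ we get $\Delta V_-(x)\le0$ in case (i) and $\Delta V_+(x)\ge0$ in case (ii).

In case (i), $V_-$ tends to infinity, so (R) applies. In case (ii), $V_+$ is bounded and is a strictly increasing function of $\phi$, so (T) applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
The parameters $(\alpha_\pm,b_\pm)$ converge and stay in a compact subset of $(0,2)^2\times\R^2$. By Lemma \ref{lemR}(ii), the solution $(\nu,\ell)$ of \eqref{sys} has summable oscillation, and $-1<\lim\nu<\liminf\alpha$. Both inequalities for $b$ in Proposition \ref{P} hold with equality. The form of the test for symmetric jumps follows by substituting $r=e^t$.
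\end{proof}

\section{Proof of Theorem \ref{T2}}\label{s2}

By Lemma \ref{lemR} and compactness, $\nu$ and $\ell$ are slowly oscillating. Also, there are $L\ge1$ and $\eta\in(0,\delta)$ such that
\[
|\ell|\le L,\qquad -1+3\eta\le\nu\le\alpha_+\wedge\alpha_--3\eta .
\]
We will use that $\partial_\nu R\le-\kappa$ on compact sets of parameters.

By \eqref{Dn}, $D_n\le D_m+(n-m)a_m$ for $m\le n$. Hence either $D_{n+1}=D_n+\nu(n)$, or $D_{n+1}\ge D_n+a_m$ for some $m$. It follows that
\[
-1+3\eta\le D_{n+1}-D_n\le\nu(n).
\]
Let $D(u)$ be the linear interpolation of $\{D_n\}$, with $D(u):=u$ for $u<0$. Then
\begin{equation}\label{grow}
D(u+v)-D(u)\le(a_{\lfloor u\rfloor}\vee a_{\lceil u\rceil})\,v\qquad(u,v\ge0).
\end{equation}

\emph{Step 1. Recurrence.} Let $0<\gamma<\eta\wedge\Lambda$. Mollify $D$ and $\ell$ at a large fixed width $M$. Let $W(u)$ be the mollified $D$ minus $\gamma u$, and define $V$ by \eqref{V}. Then \eqref{H1} holds, and \eqref{H2} holds with $\omega=C/M$.

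As $|x|\to\infty$, slow oscillation and \eqref{grow} give
\[
W'(t)\le\nu(t)-\gamma+o(1),\qquad W(t+v)-W(t)\le(\alpha(x)-\gamma+o(1))\,v,
\]
uniformly in $v\ge0$. The mollified $\ell$ differs from $\ell(t)$ by $o(1)$. Thus \eqref{sys} gives $\Theta(x)\le-\kappa\gamma$ for large $|x|$. Lemma \ref{lemV}(i), with $\gamma/2$ in place of $\eta$, yields
\[
\cA V(x)/G(x)\le-\kappa\gamma+C_\gamma/M+o(1).
\]
This is negative for large $|x|$ once $M$ is large. Since $W$ is Lipschitz and $\limsup_{u\to\infty}W(u)=\infty$, the function $V$ tends to infinity. Now (R) applies.

\emph{Step 2. A new test function.} From now on $\Lambda<0$ and $0<2\gamma<\eta\wedge|\Lambda|$, so that $D_n+\gamma n\le-\gamma n$ for large $n$. Define $V$ by \eqref{V} using $\tilde\ell$. For large $u$, let $W'(u)$ be $\gamma$ plus the mollification of the step function $\nu(\lfloor u\rfloor)$. Then
\begin{equation}\label{Wn}
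W(n)=\sum_{j<n}\nu(j)+\gamma n+O(1).
\end{equation}
Now $\Theta(x)\ge\kappa\gamma$ for large $|x|$, and \eqref{H2} holds with $\omega=o(1)$. By Lemma \ref{lemV}(ii), we can fix $M\ge2L+1$ such that
\begin{equation}\label{loc}
\Delta V_M(x)\ge0\qquad\text{for large }|x|.
\end{equation}
Since $V(y)\ge V(x)$ for $|y|>e^M|x|$, we also have $\Delta V(x)\ge0$ for large $|x|$. However, $V$ may be unbounded.

\emph{Step 3. Bounded pieces.} Let $\chi$ be smooth and nonincreasing, equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. Let $\beta\ge0$ be smooth, nonzero and supported in $[0,1]$. For an integer $m$, choose a sign $\sigma_m$ with $\alpha(\sigma_me^m)=a_m$, and set
\begin{align*}
H_m^0(y)&:=\int_{-\infty}^{\phi(y)}e^{W(u)-W(m)}\chi(u-m)\,du,\\
H_m(y)&:=H_m^0(y)+K\beta(\log|y|-m)1_{\{\sigma_my>0\}}.
\end{align*}
Let $J:=M+2L+3$. We claim that there are $K$ and $r$ such that the following hold for $|x|>r$ and all large $m$.
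\begin{itemize}
\item[(a)] If $t\le m-J$, then $\cA H_m(x)\ge\kappa e^{W(n)-W(m)-\alpha(x)(n-t)}$ for every $n\in[t+J,m]$.
\item[(b)] If $|t-m|\le J$, then $\cA H_m(x)\ge-C$. If in addition $\sigma\ne\sigma_m$, then $\cA H_m(x)\ge0$.
\item[(c)] If $t\ge m+J$, then $\cA H_m(x)\ge0$.
\end{itemize}

In case (a), $H_m=e^{-W(m)}V$ on $\{|y|\le e^M|x|\}$, and $H_m\ge H_m(x)$ elsewhere. By \eqref{loc}, $\Delta H_m(x)$ is at least the contribution of the jumps into $[e^n,e^{n+1}]$. These have probability at least $\kappa c(x)e^{-n\alpha(x)}$, and they increase $H_m$ by at least $\int_{n-1}^ne^{W(u)-W(m)}du\ge\kappa e^{W(n)-W(m)}$.

In case (b), \eqref{H1} gives $|H_m^0(xz)-H_m^0(x)|\le C(1+|z|^{-1+\eta})$. Also, $z\mapsto H_m^0(xz)$ has bounded first and second derivatives on $[1/2,3/2]$. As $b$ is bounded, Lemma \ref{lemA} gives $\cA H_m^0(x)\ge-C$. By the same lemma, the bump contributes at least $-CK$. If $\sigma\neq\sigma_m$, the bump vanishes at $x$ and contributes at least $\kappa K$. This proves (b) for large $K$.

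In case (c), $H_m(x)=H^*:=\sup H_m^0$, and $H_m-H^*$ is supported in $\{|y|\le e^{m+L+1}\}\subseteq\{|y|\le|x|/2\}$. On this set $f_x(y-x)$ lies between two constant multiples of $c(x)|x|^{-1-\alpha(x)}$. Since $H^*-H_m^0(y)\le C(e^m/|y|)^{1-\eta}$, we have $\int(H^*-H_m^0)\,dy\le Ce^m$. The integral of the bump is $\kappa Ke^m$. This proves (c) for large $K$.

\emph{Step 4. Summing along an optimal path.} Give each integer $n\ge1$ one parent $m<n$ which attains the minimum defining $D_n$. Call the edge a \emph{step} if it comes from the first term in \eqref{Dn}, and a \emph{jump} otherwise. Jumps increase $D$, while $D_n\to-\infty$. So every vertex has finitely many children, and K\"onig's lemma provides an infinite path from $0$.

If this path has finitely many jumps, then $W(n)=D_n+\gamma n+O(1)$ by \eqref{Wn}. In that case $V$ is bounded, and (T) applies.

Otherwise, list the jumps as $(m_i,n_i)$, with $m_i<n_i\le m_{i+1}$. We have $n_i-m_i\to\infty$. Indeed, $D_n-D_m\le\sum_{j=m}^{n-1}\nu(j)<(n-m)a_m$ when $n-m$ is bounded and $m$ is large. For a large $i_0$, put
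\[
w_i:=2^{-i}e^{D_{m_i}+\gamma m_i},\qquad H:=\sum_{i\ge i_0}w_iH_{m_i}.
\]
By \eqref{Wn} and $D_{n+1}-D_n\le\nu(n)$,
\[
w_ie^{W(u)-W(m_i)}\le C2^{-i}e^{D(u)+\gamma u}\qquad(0\le u\le m_i+1).
\]
The function $e^{D(u)+\gamma u}$ is integrable on $[0,\infty)$. The case $u=0$ also controls the integral over $u<0$. Thus $\sup w_iH_{m_i}\le C2^{-i}$, and $H$ is bounded.

Let $|x|>r$. By Step 3, the $i$th term of $\cA H(x)$ can be negative only if $|t-m_i|\le J$ and $\sigma=\sigma_{m_i}$. This happens for at most one $i$. That term is then at least $-Cw_i$, and $\alpha(x)=a_{m_i}+o(1)$ as $i\to\infty$. The path consists of steps between $n_i$ and $m_{i+1}$, so \eqref{Wn} gives
\[
w_{i+1}e^{W(n_i)-W(m_{i+1})}\ge\kappa2^{-i}e^{D_{n_i}+\gamma n_i}=\kappa w_ie^{(a_{m_i}+\gamma)(n_i-m_i)}.
\]
Apply (a) with $m=m_{i+1}$ and $n=n_i$. It shows that the next term of $\cA H(x)$ is at least $\kappa w_ie^{\gamma(n_i-m_i)/2}$, which exceeds $Cw_i$ if $i_0$ is large. Hence $\Delta H(x)\ge0$ for $|x|>r$.

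Finally, for large $i_0$ all the bumps vanish on $[-r,r]$, and $\sum_iw_iH^0_{m_i}$ is a strictly increasing function of $\phi$. So (T) applies to $H$. \qed

\section{Proof of Theorem \ref{T3}}\label{s3}

\begin{proof}[Proof of part (i) and of recurrence in part (ii)]
For a constant $\ell$ we have
\[
b(x)-R(\alpha(x),0,\sigma\ell)=\bigl(g(x)+\sigma\ell\bigr)/\alpha(x).
\]
Under the first assumption in (i), we can choose $\ell$ so that this is at most $-\kappa$ for large $|x|$. Take $W'=0$ for large arguments, and apply Lemma \ref{lemV}(i) and (R). Under the second assumption, choose $\ell$ so that it is at least $\kappa$. Take $W'$ equal to a small negative constant for large arguments, and apply Lemma \ref{lemV}(i) and (T).

In (ii), choose $a_\pm\in(0,2)$ with $a_++a_-=2$ and $\alpha(x)\ge a_\sigma$ for large $|x|$. With $\ell:=-\pi\cot(\pi a_+/2)$,
\[
R(\alpha(x),0,\sigma\ell)=\frac\pi{\alpha(x)}\Bigl(\cot\frac{\pi a_\sigma}2-\cot\frac{\pi\alpha(x)}2\Bigr)\ge0=b(x).
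\]
Proposition \ref{P}(i) with $\nu=0$ gives recurrence.
\end{proof}

In the rest of this section the assumptions of Theorem \ref{T3}(ii) are in force. The next lemma provides a bounded function whose drift is never very negative, and is strongly positive at points near which the index is often smaller.

\begin{lemma}\label{lemU}
Fix $0<\eta<1/2$. Let $a\in[0,2]$, let $r$ be large, let $I$ be $[r,3r]$ or $[-3r,-r]$, and put $A:=\{z\in I:\alpha(z)\le a\}$. There is a Borel function $0\le U\le C$ such that, for $|x|>k$:
\begin{itemize}
\item[\emph{(a)}] $\cA U(x)\ge0$ if $|x|\notin[r/2,4r]$;
\item[\emph{(b)}] $\cA U(x)\ge-C$ if $|x|\in[r/2,4r]$;
\item[\emph{(c)}] if $x\in I$ and $\alpha(x)\ge a+2\eta$, then
\[
\cA U(x)\ge-C+\kappa\int_{\{z\in A:\,|z-x|\ge\sqrt r\}}\Bigl(\frac{|z-x|}r\Bigr)^{a+\eta-\alpha(x)-1}\frac{dz}r .
\]
\end{itemize}
The constants depend only on $\eta$ and the chain.
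\end{lemma}

\begin{proof}
\emph{Step 1. Construction.} Let $\varphi$ be a smooth even probability density, supported in $[-1,1]$ and nonincreasing on $[0,1]$. Put $s:=a+\eta$, $m:=r^{\eta/30}$, and
\[
S(u):=\int_m^{r/4}\rho^{s-2}\varphi(u/\rho)\,d\rho,\qquad U:=r^{-s}\bigl(S*1_A+r^{\eta/2}(1_A+P1_A)\bigr).
\]
Since $\int S\le r^s/s$, we have $0\le U\le C$. Note that $\Delta(1_A+P1_A)=P^21_A-1_A$. If $|x|\notin[r/2,4r]$, then $x\notin A$ and $S*1_A(x)=0$. This gives (a).

Now fix $x$ with $|x|\in[r/2,4r]$. Write $\alpha=\alpha(x)$, $\gamma=\alpha-s$ and $\psi=\cL_\alpha\varphi$, so that $|\psi(v)|\le C(1+|v|)^{-1-\alpha}$. We have
\[
\Delta(S*1_A)(x)=c(x)\int_AQ(x-z)\,dz,\qquad Q(u):=\frac1{c(x)}\int\bigl(S(u+y)-S(u)\bigr)f_x(y)\,dy .
\]
Apply Lemma \ref{lemA} with radius $\rho$ to the translates of $\varphi(\cdot/\rho)$. The drift term vanishes by symmetry. Also, $\zeta(\rho)\le\zeta(m)\le C/\log r$ by (D) and monotonicity. Hence
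\begin{equation}\label{Q}
Q(u)=\int_m^{r/4}\rho^{-2-\gamma}\Bigl(\psi(u/\rho)+O\Bigl(\frac1{\log r}\Bigr)\bigl(1+|u|/\rho\bigr)^{-1-\alpha}\Bigr)d\rho .
\end{equation}

\emph{Step 2. The case $\gamma\le-\eta/2$.} By \eqref{Q},
\[
\int|Q|\le C\int_m^{r/4}\rho^{-1-\gamma}d\rho\le Cr^{-\gamma}.
\]
The second part of $U$ has $r^{\eta/2}(P^21_A-1_A)\ge-r^{-\gamma}$. Since $c$ is bounded below and $r^{-s-\gamma}=r^{-\alpha}$, we obtain (b).

\emph{Step 3. The case $\gamma>-\eta/2$.} Now $x\notin A$. For $|u|\le m^2$, \eqref{Q} gives $|Q(u)|\le C$. For $m^2\le|u|\le7r$, substitute $v=|u|/\rho$ in \eqref{Q} and extend the range of $v$ to $(0,\infty)$. The added range $v>|u|/m$ costs at most $Cm^{-s}|u|^{-1-\gamma}$. The added range $v<4|u|/r$ costs at most $Cr^{-1-\gamma}$. Therefore
\begin{equation}\label{Q2}
Q(u)\ge\Bigl(J-\frac C{\log r}\Bigr)|u|^{-1-\gamma}-Cr^{-1-\gamma},\qquad J:=\int_0^\infty v^\gamma\psi(v)\,dv .
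\end{equation}
By Fubini's theorem,
\[
2J=\int\bigl(\Phi(y)-\Phi(0)\bigr)|y|^{-1-\alpha}dy,\qquad\Phi:=|\cdot|^\gamma*\varphi .
\]
Suppose $\gamma\ge0$. Then $\Phi(y)\ge\Phi(0)$, because $\varphi$ is a mixture of indicators of symmetric intervals. Moreover $\Phi(y)-\Phi(0)\ge2^\gamma-1$ for $|y|\ge3$. So $J\ge\kappa\gamma$. For $\gamma<0$ we have $J\ge-C|\gamma|$, since $J$ vanishes at $\gamma=0$ and has a bounded $\gamma$-derivative on $[-1/4,0]$.

We claim that, for large $r$,
\begin{equation}\label{neg}
\Bigl(J-\frac C{\log r}\Bigr)^-\int_{m^2\le|u|\le7r}|u|^{-1-\gamma}du\le C'r^{-\gamma}.
\end{equation}
Let $C_1$ be a large constant. If $\gamma>C_1/\log r$, the first factor is zero. If $|\gamma|\le C_1/\log r$, the two factors are $O(1/\log r)$ and $O(\log r)$, while $r^{-\gamma}\ge e^{-C_1}$. If $\gamma<-C_1/\log r$, they are $O(|\gamma|)$ and $O(r^{-\gamma}/|\gamma|)$. This proves \eqref{neg}.

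Let $A_x:=A\cap[x-m^2,x+m^2]$. From \eqref{Q2} and \eqref{neg},
\begin{equation}\label{Q3}
\int_AQ(x-z)\,dz\ge-Cr^{-\gamma}-C\lambda(A_x)+\kappa1_{\{\gamma\ge\eta\}}\int_{A\setminus A_x}|z-x|^{-1-\gamma}dz .
\end{equation}
The chain can reach $A_x$ in two steps through $[x+2m^2,x+2m^2+1]$. Both jumps have length between $m^2$ and $4m^2$, so (C3) gives $P^21_A(x)\ge\kappa m^{-12}\lambda(A_x)$. Thus
\[
r^{\eta/2}\Delta(1_A+P1_A)(x)\ge\kappa r^{\eta/10}\lambda(A_x).
\]
As $c$ is bounded, this absorbs the second term in \eqref{Q3} for large $r$. Multiplying by $r^{-s}|x|^\alpha$, which is of order $r^\gamma$, we obtain (b) and (c).
\end{proof}

\begin{proof}[Proof of transience in part (ii)]
\emph{Step 1. The basic test function.} Choose $a_\pm\in(0,2)$ and $\eta>0$ with $a_\pm\ge\alpha^*_\pm+6\eta$ and $a_++a_-<2$. Let $(\nu,\ell)$ solve \eqref{sys} for the indices $a_\pm$ and zero drift. Then $\nu=(a_++a_-)/2-1\in(-1,0)$, and by \eqref{R},
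\[
R(\alpha,\nu,\sigma\ell)=B(1+\nu,\alpha-\nu)\frac{\sin\pi\nu}\nu\Bigl(\cot\frac{\pi a_\sigma}2-\cot\frac{\pi\alpha}2\Bigr).
\]
Define $V$ by \eqref{V}, with this constant $\ell$ and with $W'=\nu$ for large arguments. Call $x$ \emph{low} if $\alpha(x)\le\alpha_\sigma^*+5\eta$, and \emph{high} otherwise. By Lemma \ref{lemV}(i), for large $|x|$,
\begin{equation}\label{lowhigh}
\cA V(x)\ge\kappa|x|^\nu\ \text{ if $x$ is low},\qquad\cA V(x)\ge-C|x|^\nu\ \text{ if $x$ is high}.
\end{equation}

\emph{Step 2. The correction.} Let $U_j$ be the sum of the functions from Lemma \ref{lemU} with $r=2^j$, over both choices of $I$ and all $a\in\eta\mathbb Z\cap[0,2]$. Put $Z:=\sum_{j\ge j_0}2^{j\nu}U_j$. By (a) and (b), with $C$ independent of $j_0$,
\begin{equation}\label{Z}
0\le Z\le C2^{j_0\nu},\qquad\cA Z(x)\ge-C|x|^\nu\quad(|x|>k).
\end{equation}

Fix a sign $\sigma$ and write $\alpha^*=\alpha_\sigma^*$. There are arbitrarily small $w$ such that, for all large $|x|$ with this sign,
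\[
\int_0^1w^{\alpha(x+wxv)}dv\ge w^{\alpha^*+\eta}.
\]
For small $w$, the points where $\alpha>\alpha^*+2\eta$ contribute less than half of the right side. Split the remaining points according to the interval $(a-\eta,a]$, $a\in\eta\mathbb Z$, that contains the value of $\alpha$. We find a level $a\le\alpha^*+3\eta$ such that $\{\alpha\le a\}$ fills a proportion at least $\kappa w^{\alpha^*+2\eta-a}$ of the window from $x$ to $(1+w)x$.

Let $x$ be high, with $r=2^j\le|x|<2r$ and $j\ge j_0$. Then $\alpha(x)\ge a+2\eta$. The window lies in $I$, and its length is between $wr$ and $2wr$. If $j_0$ is large in terms of $w$, the integral in Lemma \ref{lemU}(c) is at least
\[
\kappa\,w^{\alpha^*+2\eta-a}\,w^{a+\eta-\alpha(x)}\ge\kappa w^{-2\eta}.
\]
Hence, with constants independent of $w$,
\begin{equation}\label{Z2}
\cA Z(x)\ge(\kappa w^{-2\eta}-C)|x|^\nu\qquad\text{for high $x$ with }|x|\ge2^{j_0}.
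\end{equation}

\emph{Step 3. Conclusion.} Consider $V+\theta Z$. First choose $\theta>0$ small, then $w$ small for each sign, and then $j_0$ large. By \eqref{lowhigh}--\eqref{Z2}, we have $\Delta(V+\theta Z)(x)\ge0$ for $|x|>2^{j_0}$. For $|x|\le2^{j_0}$ we have $V(x)\le\sup V-\kappa2^{j_0\nu}$ and $\theta Z(x)\le C\theta2^{j_0\nu}$. As $\theta$ is small and $V(x)\to\sup V$ at infinity, (T) applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C}]
By the ergodic theorem, almost surely, for every rational $w\in(0,1)$,
\[
\lim_{x\to\pm\infty}\alpha(x;w)=\frac{\log\E\,w^{\alpha(0)}}{\log w}.
\]
The right side tends to $\alpha_0$ as $w\downarrow0$. Hence $\alpha_\pm^*\le\alpha_0$, and the chain is transient if $\alpha_0<1$.

If $\alpha_0\ge1$, then almost surely $\{x:|x|>k,\ \alpha(x)<1\}$ is a Lebesgue null set. The chain does not visit it after time $0$. So we may replace $f_x$ on this set by the Cauchy density without changing the type of the chain. Theorem \ref{T3}(ii) now gives recurrence.
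\end{proof}

\section{Some remarks and an exactly solvable family}\label{rem}

\emph{The Dini condition.} Theorem \ref{T1} is false without (D). Let $f$ be the Cauchy density, and let $f_x:=f$ for $|x|\le k$, with $k$ large. For $|x|>k$ let
\[
f_x:=(1-p_x)f+p_xu_x,\qquad p_x:=\frac K{|x|\log|x|},
\]
where $u_x$ is the uniform density on $\{2|x|\le|y|\le3|x|\}$. Then $\alpha=1$, $b=0$ and $\varepsilon(r)=O(1/\log r)$, and \eqref{test} holds.

Take $\ell=0$ and $W'(u)=-2/u$ for large $u$, so that $V$ is bounded. By Lemma \ref{lemV}(i) applied to the Cauchy walk, the first part of $f_x$ contributes at least $-CG(x)/(|x|t)$ to $\Delta V(x)$. By \eqref{F}, the second part contributes
\[
p_xG(x)\Bigl(\frac12\int_2^3\log(v^2-1)\,dv+o(1)\Bigr).
\]
For large $K$ the sum is positive, and the chain is transient by (T).

\medskip
\emph{Two values on an arbitrary partition.} Let $Q$ be convolution with the standard Gaussian density. For $0<\alpha<2$, put
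\[
P_\alpha:=\mathrm{Id}-(\mathrm{Id}-Q)^{\alpha/2}=\sum_{n\ge1}p_nQ^n .
\]
This is discrete subordination in the sense of \cite{BSC}. The weights are positive and satisfy $p_n=Cn^{-1-\alpha/2}(1+O(1/n))$. Comparing the sum with an integral shows that $P_\alpha$ is a symmetric random walk whose step density is positive, continuous and equal to $c_\alpha|y|^{-1-\alpha}(1+O(|y|^{-2}))$ at infinity.

\begin{proposition}\label{two}
Let $0<\alpha_0<\alpha_1<2$, let $A\subseteq\R$ be any Borel set, and let the chain have kernel $P=1_AP_{\alpha_0}+1_{A^c}P_{\alpha_1}$. Let $\{Y_n\}$ be the random walk with kernel $P_{\alpha_1-\alpha_0}$, and put $T:=\min\{n\ge1:Y_n\in A\}$. The chain is transient if and only if
\[
\alpha_0<1\qquad\text{and}\qquad\E_0\sum_{n=0}^{T-1}(1+|Y_n|)^{\alpha_0-1}<\infty .
\]
\end{proposition}

\begin{proof}
Put $\gamma:=\alpha_1-\alpha_0$. Since $\mathrm{Id}-P_{\alpha_1}=(\mathrm{Id}-P_\gamma)(\mathrm{Id}-P_{\alpha_0})$, we have
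\[
\mathrm{Id}-P=(\mathrm{Id}-1_{A^c}P_\gamma)(\mathrm{Id}-P_{\alpha_0}).
\]
The same identity holds with $zQ$ in place of $Q$, for $0<z<1$, and then each factor has a convergent Neumann series. Inverting and letting $z\uparrow1$, monotone convergence gives
\[
\sum_{n\ge0}P^n=(\mathrm{Id}-Q)^{-\alpha_0/2}\sum_{n\ge0}(1_{A^c}P_\gamma)^n .
\]
Let $u:=1_{[-1,1]}$ and $v:=(\mathrm{Id}-Q)^{-\alpha_0/2}u$. The coefficient of $Q^n$ here is of order $n^{\alpha_0/2-1}$. So $v\equiv\infty$ if $\alpha_0\ge1$, and $v(y)$ is of order $(1+|y|)^{\alpha_0-1}$ otherwise. By the symmetry of $Q$ and $P_\gamma$,
\[
\int u\sum_nP^nu\,d\lambda=\int u\sum_n(P_\gamma1_{A^c})^nv\,d\lambda=\int_{-1}^1\E_y\sum_{n=0}^{T-1}v(Y_n)\,dy .
\]
The left side is infinite for a recurrent chain. It is finite for a transient chain, since petite sets are then uniformly transient \cite[Theorem 8.3.5]{MT}. Finally, the densities of $Y_1$ under the starting points $y\in[-1,1]$ are uniformly comparable, so $\E_y$ may be replaced by $\E_0$.
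\end{proof}

For example, let $\alpha_0<1<\alpha_1$. Let $A$ be a union of unit intervals whose gaps near $y$ are of order $|y|^{(1-\alpha_0)/(1+\gamma)}$. Then $P_\gamma1_A(y)\ge\kappa(1+|y|)^{\alpha_0-1}$, while
\[
\E_0\sum_{n<T}P_\gamma1_A(Y_n)=\mathbb P_0(T<\infty)\le1 .
\]
So the chain is transient, although $A$ has density zero and $\alpha^*_\pm=\alpha_1>1$. Thus the transience condition in Theorem \ref{T3}(ii) is not necessary, and the recurrence condition does not tolerate exceptional sets of density zero.

\medskip
\emph{What remains open.} We do not have a necessary and sufficient condition covering every Borel index. Proposition \ref{two} shows that such a condition must depend on the geometry of the level sets of $\alpha$, and not only on their densities. We have also not settled the case $\Lambda=0$ of Theorem \ref{T2} outside the scope of Theorem \ref{T1}, nor the degenerate cases excluded by (C6).

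\end{document}
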